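\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sign}{sign}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\cR{\mathcal R}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\ple{\preccurlyeq}
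\newcommand\pge{\succcurlyeq}

\begin{document}

\title{Trajectories with a prescribed type in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the types of the non-oscillatory trajectories of a definable vector field, in any dimension. In a polynomially bounded o-minimal expansion of the real field, and also in $\RR_{\exp}$ and $\RR_{\mathrm{an},\exp}$, a type belongs to a trajectory exactly when the vector field moves every function that is infinitesimal on the type toward zero. For the types of formal solutions this holds in every o-minimal expansion of the real field, which is an o-minimal form of a theorem of Malgrange. The main step is to show that, for polynomially bounded $T$, every $H_T$-field of finite rank with real constants is, up to a change of time, a Hardy field closed under all definable functions.
\end{abstract}

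\maketitle

\section{Introduction}

A curve in $\RR^n$ is non-oscillatory for an o-minimal structure if it eventually stays inside, or eventually stays outside, each definable set. Such a curve has a complete type. Ramakrishnan \cite{Ram} used these types to study when bounded definable functions extend continuously along the curve. He reports that the problem came out of an effort to generalize a theorem of Malgrange \cite[Theorem 7.1]{Mal}, by which a formal solution of a differential equation is the Taylor series of a real one. In this article we take up that original problem. A formal solution is just one way of presenting a type, so its natural form is the following.

\begin{question}\label{question}
Let $\xi$ be a definable vector field on $\RR^n$ and let $p$ be an $n$-type over $\RR$. When does $\xi$ have a trajectory whose type is $p$?
\end{question}

Consider the basic example of \cite{Ram}: the type of a pair of positive infinitesimals $x_1,x_2$ such that $x_2/x_1$ is infinitesimal and $x_2>x_1^q$ for all rational $q>1$. It is the type of the trajectory $\gen{te^{-t},e^{-t}}$ of the field $\gen{x_2-x_1,-x_2}$. It is not the type of a trajectory of $\gen{-x_1,-x_2}$, since that field keeps the infinitesimal $x_2/x_1$ constant.

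This suggests a necessary condition. Let $\bar c\models p$. Say that $p$ is \emph{$\xi$-monotone} if, whenever $h$ is a definable $C^1$ function on an open set containing $\bar c$, and $h(\bar c)$ is infinitesimal or zero, we have
\[
\sign\,(\nabla h\cdot\xi)(\bar c)=-\sign h(\bar c).
\]
The condition concerns only the signs of definable functions at $\bar c$. Our main theorem says that nothing more is needed.

\begin{theorema}\label{thmA}
Let $\cR$ be an o-minimal expansion of the real field, let $\xi:\RR^n\to\RR^n$ be definable, let $p$ be an $n$-type over $\RR$, and let $\bar c\models p$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\cR$ is polynomially bounded;
\item[(b)] $\cR=(\cR_0,\exp)$, where $\cR_0$ is polynomially bounded and defines $\exp\restriction[0,1]$;
\item[(c)] for some $x\in\RR\gen{\bar c}$, the model $\RR\gen x$ is dense in $\RR\gen{\bar c}$.
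\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}
\item $p$ is the type of a non-oscillatory trajectory of $\xi$.
\item $p$ is $\xi$-monotone.
\end{enumerate}
\end{theorema}

No assumption is made on the dimension or on the singularities of $\xi$. Case (a) covers all germs of real analytic vector fields, and case (b) covers $\RR_{\exp}$ and $\RR_{\mathrm{an},\exp}$. Case (c), in which $\cR$ is arbitrary, is the situation of Malgrange's theorem: $\bar c$ is a formal solution, approximated by definable germs to every definable order. In cases (a) and (b) the type may prescribe much more, for instance divergent expansions on several exponential scales at once.

A monotone type is the same thing as a derivation on $\RR\gen{\bar c}$ that makes it an \emph{$H$-model}, that is, an $H_T$-field in the sense of \cite{Kap} with constant field $\RR$ (Definition \ref{hmodel}). We obtain case (a) from the following theorem. Here \emph{finite rank} means that the value group has finitely many convex subgroups. The field need not be finitely generated or differentially algebraic.

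\begin{theorema}\label{thmB}
Let $\cR$ be polynomially bounded, and let $(K,\partial)$ be an $H$-model of finite rank containing some $x>\RR$ with $\partial x=1$. Then $K$ is isomorphic to a Hardy field, by a map that respects the derivation and all definable functions.
\end{theorema}

When $\cR$ is the pure real field, these theorems follow from the theory of maximal Hardy fields of Aschenbrenner, van den Dries and van der Hoeven; see \cite{ADH23,AD23} and the embedding theorem of \cite{AD25}. That theory concerns differential polynomials. We do not use it, so we also get a short new proof in that case. For general $\cR$, equations of order one are treated in \cite{vdD00}, and Kaplan \cite{Kap} develops the algebra of $H_T$-fields. For analytic vector fields, Le Gal and Sanz \cite{LS} showed that a formal invariant curve, not made of singular points, has an asymptotic non-oscillatory trajectory. This corresponds to types given by power series in one variable. The valuations attached to non-oscillatory trajectories are studied in \cite{CMR}. We do not know whether Theorem \ref{thmA} holds without any of (a)--(c), and we do not claim that the trajectories generate o-minimal structures.

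The proof has two main ingredients. One is an estimate for linear systems over a Hardy field that comes from a linear dependence among quadratic forms (Lemma \ref{linear}). It takes the place of normal forms and of factorization of operators. The other is an induction on scale, arranged so that each resonance met while solving an equation has been dealt with at an earlier stage.

Section \ref{s-reducing} turns Question \ref{question} into a question about derivations, and Section \ref{s-background} lists the facts that we quote. In Section \ref{s-scale} we attach a differential equation to a pseudo-Cauchy sequence. In Section \ref{s-solutions} we solve this equation twice, once formally and once in real functions. The theorems are proved in Section \ref{s-main}.

Throughout, $\cR$ is an o-minimal expansion of the real field, with a constant for each real number, and $T$ is its theory. A ``model'' is a model of $T$, and ``definable'' means definable over $\RR$ unless other parameters are named. We write $H\gen{\bar u}$ for the definable closure of $H\cup\bar u$. In a model, $a\ple b$ means that $|a|\le C|b|$ for some real $C$, and $a\prec b$ means that $b\neq0$ and $a/b$ is infinitesimal or zero. We write $a\asymp b$ for $a\ple b\ple a$, and $a\sim b$ for $a-b\prec b$. The corresponding valuation is $v$, the value group of $K$ is $vK$, and $\st$ is the standard part map.

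\section{Reducing to derivations}\label{s-reducing}

A curve $\bar\gamma:(a,b)\to\RR^n$, with $b\le\infty$, \emph{has type $p$} if, for each definable set $X$ in $p$, we have $\bar\gamma(t)\in X$ for all $t$ close enough to $b$. The non-oscillatory curves are those that have a type. A \emph{trajectory} of $\xi$ is a differentiable curve with $\bar\gamma'=\xi(\bar\gamma)$.

\begin{lemma}\label{necessary}
The type of a non-oscillatory trajectory of $\xi$ is $\xi$-monotone.
\end{lemma}
\begin{proof}
If $h(\bar c)\prec1$, then $h\circ\bar\gamma$ tends to $0$. This function and its derivative eventually have the signs of $h(\bar c)$ and $(\nabla h\cdot\xi)(\bar c)$. So these signs are opposite, or both zero.
\end{proof}

\begin{definition}\label{hmodel}
An \emph{$H$-model} is a model $K$ with a map $\partial:K\to K$ such that:
\begin{enumerate}
\item $\partial(G(\bar a))=\nabla G(\bar a)\cdot\partial\bar a$ for every definable $C^1$ function $G$ on an open set containing $\bar a$;
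\item $\partial a>0$ whenever $a>\RR$.
\end{enumerate}
\end{definition}

Condition (1) says that $\partial$ is a $T$-derivation \cite{FK}. Both conditions are preserved if $\partial$ is multiplied by a positive element. Note that l'H\^opital's rule holds:
\begin{equation}\label{hopital}
a\prec b\not\asymp1\quad\Longrightarrow\quad\partial a\prec\partial b.
\end{equation}
Indeed, by (2), $\partial(b+\rho a)$ has the same nonzero sign for all real $\rho$.

\begin{lemma}\label{typetofield}
If $p$ is $\xi$-monotone and $\bar c\models p$, then $\RR\gen{\bar c}$ is an $H$-model for a derivation with $\partial\bar c=\xi(\bar c)$.
\end{lemma}
\begin{proof}
Each element is a definable function of an independent subtuple of $\bar c$. By cell decomposition, it is therefore of the form $h(\bar c)$ with $h$ of class $C^1$ on an open set. Put $\partial(h(\bar c))=(\nabla h\cdot\xi)(\bar c)$. This is well defined by the case $h(\bar c)=0$ of monotonicity. Condition (1) is the chain rule, and (2) is monotonicity applied to $1/a$.
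\end{proof}

\begin{definition}
A \emph{realization} of an $H$-model $K$ is a map $a\mapsto\tilde a$ from $K$ to germs of real functions at $+\infty$ such that:
\begin{enumerate}
\item if $K\models\varphi(a_1,\dots,a_n)$, then $\cR\models\varphi(\tilde a_1(t),\dots,\tilde a_n(t))$ for all large $t$;
\item each $\tilde a$ is eventually differentiable, with derivative $\widetilde{\partial a}$.
\end{enumerate}
\end{definition}

The image of a realization is an $\cR$-Hardy field in the sense of \cite{DMM}. Theorem \ref{thmB} asserts that a realization exists. When $H$ is realized, we interpret $H$-definable sets and functions for large real $t$ by replacing their parameters with the corresponding germs.

We often \emph{change time}. Suppose that $(K,\partial)$ is realized and $z>\RR$. Composing all germs with the inverse of $\tilde z$ gives a realization of $(K,(\partial z)^{-1}\partial)$ that sends $z$ to $t$. Composing with the inverse of $\log\tilde z$ gives a realization of $(K,(z/\partial z)\partial)$ that sends $z$ to $e^t$. An extension of the new realization yields an extension of the old one, by undoing the change. Similarly, if a curve satisfies $\bar\gamma'=g\,\xi(\bar\gamma)$ with $g$ continuous and positive, then a reparametrization of it is a trajectory of $\xi$ with the same type. So in proving Theorem \ref{thmA} we may multiply $\partial$ by any positive element.

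\begin{lemma}\label{extend}
Let $H\subseteq K$ be $H$-models, with $H$ realized. Let $\bar u$ be a possibly infinite tuple from $K$, independent over $H$, with $\partial u_i=G_i(\bar u)$ for $H$-definable functions $G_i$. Let $\bar U$ be a tuple of germs that eventually satisfies each formula of $\tp(\bar u/H)$, with $U_i'=G_i(\bar U)$. Then the realization extends to $H\gen{\bar u}$.
\end{lemma}
\begin{proof}
For definable $G$ and $\bar b$ from $H$, send $G(\bar b,\bar u)$ to the germ obtained by substituting the germs of $\bar b$ and $\bar U$. This is well defined and preserves formulas. We may take $\bar b$ independent over $\RR$. Then $G$ is $C^1$ near $\gen{\bar b,\bar u}$, and the chain rule shows that derivatives are preserved.
\end{proof}

\section{O-minimal background}\label{s-background}

We use the basic theory in \cite{vdD98} without comment. From here to the end of Section \ref{s-solutions}, $\cR$ is polynomially bounded, and $\Lambda\subseteq\RR$ is its field of exponents.

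\begin{fact}[{\cite{vdD97}, \cite[Section 9]{DS}}]\label{valuation}
Let $H\subseteq K$ be models and $y\in K\setminus H$. If $v(y-h)\in vH$ for all $h\in H$, then $v(H\gen y)=vH$. If $v(y)\notin vH$, then $v(H\gen y)=vH\oplus\Lambda v(y)$.
\end{fact}

In particular, finitely generated models have finite rank. In a value group of finite rank, every subset has a countable cofinal subset. So we only need pseudo-Cauchy sequences indexed by the natural numbers.

A \emph{pc-sequence} in $H$ is a sequence $(f_n)$ with $v(f_{n+1}-f_n)$ strictly increasing. A \emph{pseudolimit} of it is an element $y$ with $y-f_n\sim f_{n+1}-f_n$ for all $n$. The sequence is \emph{divergent} if it has no pseudolimit in $H$. A model of finite rank is \emph{spherically complete} if it has no divergent pc-sequence. Equivalently, every chain of closed valuation balls has a common point.

Let $H\subseteq K$ have finite rank and let $y\in K\setminus H$. Since both residue fields are $\RR$, a value $v(y-h)$ that lies in $vH$ can be increased by changing $h\in H$. Hence either some $v(y-h)$ is not in $vH$, or $y$ is a pseudolimit of a divergent pc-sequence in $H$.

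\begin{fact}[{\cite{Kap}, based on \cite{Kap22}}]\label{completion}
Every $H$-model has a spherically complete $H$-model extension with the same value group.
\end{fact}

\begin{fact}[{\cite[Theorem B]{DS}}]\label{qe}
If $\cR$ defines $\exp\restriction[0,1]$, then $(\cR,\exp)$ is o-minimal. It has quantifier elimination and a universal axiomatization in the language with symbols for $\exp$, $\log$ and all $\cR$-definable functions.
\end{fact}

\section{Scale and pseudo-Cauchy sequences}\label{s-scale}

Let $K\ne\RR$ be an $H$-model of finite rank. For $z>\RR$, put
\[
\ord_z a=\sup\{q\in\QQ: a\ple z^{-q}\}\in\RR\cup\{\pm\infty\},\qquad\delta_z=\frac{z}{\partial z}\,\partial .
\]
Let $0=\Delta_0\subset\dots\subset\Delta_k=vK$ be the convex subgroups of $vK$. Say that $z$ has \emph{scale} $j$ if $v(z)\in\Delta_j\setminus\Delta_{j-1}$. In that case, $\ord_z a$ is finite exactly when $v(a)\in\Delta_j$, and zero exactly when $v(a)\in\Delta_{j-1}$. Fix $x_j>\RR$ of scale $j$ for $j=1,\dots,k$, and write $\delta_1$ for $\delta_{x_1}$.

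\begin{lemma}\label{scale}
Let $z>\RR$, $\delta=\delta_z$, $\ord=\ord_z$, and $a\ne0$.
\begin{enumerate}
\item If $\ord a$ is finite, then $\st(\delta a/a)=-\ord a$. Otherwise $\delta a/a$ is infinite, with the sign of $-\ord a$.
\item If $a\ple1$, then $\delta a\prec1$. In general, $\ord\delta a\ge\ord a$.
\item $\delta=\phi^{-1}\delta_1$, where $\phi=\delta_1z/z$ satisfies $\phi\pge1$ and $\ord\phi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\succ b\neq0$, then $|a/b|>\RR$, so $\delta a/a>\delta b/b$. Comparing $a$ with rational powers of $z$ gives (1). The first part of (2) follows by applying (1) to $a$ or $1+a$. For the second part, apply the first to $az^q$ when $a\ple z^{-q}$. In (3), $\phi\pge1$ by (1) for $x_1$. Also $\delta_1(z^{-1/n})\prec1$ gives $\phi\prec z^{1/n}$ for every $n$.
\end{proof}

In particular, if $a\not\asymp1$, then $\delta_1a/a\pge1$, and $\delta_1a/a$ is positive exactly when $a\succ1$.

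\begin{lemma}\label{subsequence}
Every sequence $w_0\succ w_1\succ\cdots$ in $K$ has a subsequence for which, with $z=|w_0/w_1|$, the numbers $\ord_z(w_n/w_0)$ are finite and strictly increasing.
\end{lemma}
\begin{proof}
Take the least $j$ such that all $v(w_n)$, from some $n_0$ on, lie in one coset of $\Delta_j$. Then $j\ge1$, and $\ord_{x_j}(w_n/w_{n_0})$ is finite, nondecreasing, and not eventually constant.
\end{proof}

Now let $H\subseteq K$ be an $H$-submodel with a divergent pc-sequence. Apply Lemma \ref{subsequence} to its differences, and divide by the first difference. We arrive at the following situation.

\begin{condition}\label{cond}
$(f_n)$ is a divergent pc-sequence in $H$, and $z\in H$ with $z>\RR$. We write $\delta=\delta_z=\phi^{-1}\delta_1$ and $\ord=\ord_z$. The numbers $q_n$ are rational, with
\[
q_n<\ord(f_{n+1}-f_n)<q_{n+1},\qquad s=\lim q_n\in\RR\cup\{\infty\}.
\]
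\end{condition}

The \emph{scale} of the sequence is that of $z$. The sequence is \emph{bounded} if $s<\infty$. An element is \emph{negligible} if its $\ord$ is at least $s$. The pseudolimits are the elements $y$ with $\ord(y-f_n)>q_n$ for all $n$, so adding a negligible element to a pseudolimit gives another one.

Let $I_{i,n}$ be the closed interval with center $\delta^if_n$ and radius $z^{-q_n}$. By Lemma \ref{scale}(2), these intervals decrease with $n$. An element $u$ of a model containing $H$ lies in all of them exactly when $\ord(u-\delta^if_n)>q_n$ for all $n$.

Choose $u_0,u_1,\ldots$ in a large model, with $u_i\in\bigcap_nI_{i,n}$. The \emph{order} $r$ of the sequence is the least $i$ such that $H\gen{\bar u_{<i}}$ meets $\bigcap_nI_{i,n}$, or $\infty$ if there is no such $i$. By divergence, $r\ge1$. Put
\[
\bar u=\bar u_{<r},\qquad Jy=\gen{\delta^iy:i<r},\qquad B_n=\prod_{i<r}I_{i,n}.
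\]

\begin{lemma}\label{boxes}
The tuple $\bar u$ is independent over $H$, and $v(H\gen{\bar u})=vH$. The conditions $u_i\in I_{i,n}$, for $i<r$ and all $n$, generate $\tp(\bar u/H)$. If $y\in K$ is a pseudolimit, then $Jy$ realizes this type.
\end{lemma}
\begin{proof}
For $i<r$, the intervals $I_{i,n}$ determine a cut of $H\gen{\bar u_{<i}}$, hence a complete non-algebraic type. Each $a\in H\gen{\bar u_{<i}}$ lies outside some $I_{i,n}$, and then $u_i-a\sim\delta^if_n-a$. Now use induction and Fact \ref{valuation}. The last statement follows from Lemma \ref{scale}(2).
\end{proof}

\subsection*{The equation of a sequence}
Suppose that $r<\infty$. Then there is an $H$-definable function $F$ with $F(\bar u)\in\bigcap_nI_{r,n}$. Put
\[
P(y)=\delta^ry-F(Jy).
\]
For every pseudolimit $y\in K$, both $\delta^ry$ and $F(Jy)$ lie in $\bigcap_nI_{r,n}$. So $P(y)$ is negligible.

Take the parameters of $F$ independent over $\RR$. By Lemma \ref{boxes}, there is $n_0$ with the following two properties. First, $F$ is $C^2$ near $B_{n_0}$, jointly in its variables and parameters. Second, each first or second partial derivative of $F$ in the variables $\bar u$ either vanishes on $B_{n_0}$, or lies between $a/2$ and $2a$ on $B_{n_0}$ for some $a\in H$. Let
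\[
M=\max\bigl(1,|\nabla F(Jf_{n_0})|\bigr)\in H,\qquad\kappa=-\ord M\ge0.
\]
On $B_{n_0}$, the first partial derivatives are $\ple M$. By the mean value theorem, the second ones are $\ple Mz^{q_{n_0}}$.

\begin{lemma}\label{slope}
We have $\kappa<\infty$. If the sequence is bounded, then $\kappa=0$.
\end{lemma}
\begin{proof}
Otherwise $b=z^{-q_n}/M$ is negligible for some $n$. Choose $i$ with $\partial F/\partial u_i\asymp M$, and add $b$ to the $i$-th coordinate of $\bar u$ to obtain $\bar u'$. Then $\bar u'$ has the same type as $\bar u$ over $H$, so $F(\bar u')-F(\bar u)$ is negligible. But this difference is $\asymp z^{-q_n}$.
\end{proof}

Put $d=r(r+1)/2$. By Lemma \ref{slope}, we can fix $N>n_0$ with
\[
\nu:=q_N-q_{n_0}-\kappa>(d+1)\kappa .
\]
Let $L$ be the linear operator $L(w)=\delta^rw-\nabla F(Jf_N)\cdot Jw$. The bound on second derivatives gives $\eta\in H$, with $\ord\eta=\nu$, such that
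\begin{equation}\label{remainder}
|F(\bar a)-F(\bar b)-\nabla F(Jf_N)\cdot(\bar a-\bar b)|\le\eta\,|\bar a-\bar b|\qquad\text{for }\bar a,\bar b\in B_N.
\end{equation}
Since $P(f_n)=(\delta^rf_n-F(\bar u))+(F(\bar u)-F(Jf_n))$, we also have
\begin{equation}\label{residual}
\ord P(f_n)>q_n-\kappa\qquad\text{for }n\ge n_0.
\end{equation}
If $h\in H$ is negligible, then $F+h$ can serve in place of $F$, with the same $M$, $N$, $L$ and $\eta$.

\section{Formal and real solutions}\label{s-solutions}

\subsection*{Solutions in a spherically complete model}
We first need some facts about a nonzero operator $L\in K[\delta_1]$. The function $\lambda$ and the exceptional elements below are those of \cite[Section 5.6]{ADH17}.

By Lemma \ref{scale}(2), the operators in $K[\delta_1]$ with coefficients $\ple1$ form a ring, and taking standard parts is a homomorphism from this ring to $\RR[X]$. Call an operator \emph{primitive} if it lies in this ring and has nonzero image. It makes no difference here whether the coefficients are written to the left or to the right of the powers of $\delta_1$.

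For $w\ne0$, let $L\circ w$ be the operator $y\mapsto L(wy)$. Put $\lambda(w)=v(g)$, where $g^{-1}L\circ w$ is primitive. Composing on the right with an element $e\ple1$ multiplies the image in $\RR[X]$ by $\st e$. Hence $\lambda(w)$ depends only on $v(w)$, and is strictly increasing in $v(w)$. It takes every value in $vK$, as one sees by writing $g^{-1}L$ with its coefficients on the right.

Since $L(w)$ is the constant coefficient of $L\circ w$, we have $v(L(w))\ge\lambda(w)$. Call $w$ \emph{exceptional} if the inequality is strict. This also depends only on $v(w)$.

\begin{lemma}\label{exceptional}
There is no infinite sequence $w_0\succ w_1\succ\cdots$ of exceptional elements.
\end{lemma}
\begin{proof}
Pass to a subsequence and choose $z$ as in Lemma \ref{subsequence}. Write $L\circ w_0=a\sum c_i\delta_z^i$ with $\max|c_i|=1$, and let $\chi(X)=\sum\st(c_i)X^i$. Put $e=w_n/w_0$ and $\omega=\delta_ze/e$, so that $\st\omega=-\ord_ze$. Then
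\[
L\circ w_n=ae\sum c_i(\delta_z+\omega)^i .
\]
By Lemma \ref{scale}(3), the sum has coefficients $\ple1$ as an element of $K[\delta_1]$. So $\lambda(w_n)\ge v(ae)$. On the other hand, $L(w_n)/ae$ has standard part $\chi(-\ord_ze)$. Thus each $w_n$ gives a different root of the nonzero polynomial $\chi$.
\end{proof}

The next lemma is the usual ultrametric fixed point argument.

\begin{lemma}\label{newton}
Let $K$ be spherically complete, $D\subseteq K$, and $\Phi:D\to K$. Suppose that, whenever $y\in D$ and $\lambda(w)\ge v(\Phi(y))$, we have
\[
y+w\in D\quad\text{and}\quad v\bigl(\Phi(y+w)-\Phi(y)-L(w)\bigr)>\lambda(w).
\]
Then for each $y_0\in D$ there is $y\in D$, with $\Phi(y)\ple\Phi(y_0)$, such that either $\Phi(y)=0$ or $v(\Phi(y))=\lambda(w)$ for an exceptional $w$.
\end{lemma}
\begin{proof}
We may suppose that $\Phi$ has no zero. For $y\in D$, consider the closed ball
\[
B(y)=\{y\}\cup\{y+w:\lambda(w)\ge v(\Phi(y))\}\subseteq D.
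\]
If $y'\in B(y)$, then $\Phi(y')\ple\Phi(y)$, so $B(y')\subseteq B(y)$. By spherical completeness and Zorn's lemma, there is a minimal ball $B(y)\subseteq B(y_0)$. Take $w$ with $\lambda(w)=v(\Phi(y))$. If $w$ is not exceptional, we can multiply it by a real number to get $L(w)\sim-\Phi(y)$. Then $\Phi(y+w)\prec\Phi(y)$, contradicting minimality.
\end{proof}

We return to Condition \ref{cond}, with $P$, $M$ and $L$ as in Section \ref{s-scale}.

\begin{proposition}\label{formal}
Suppose that $K$ is spherically complete, $x_1\in H$, and $r<\infty$. Suppose also that $v(w)\in vH$ for every $w\in K^\times$ with $\delta_1w/w\ple\phi M$. Then there are a pseudolimit $y\in K$ and a negligible $h\in H$ with $P(y)=h$.
\end{proposition}
\begin{proof}
Let $w\ne0$, let $v(g)=\lambda(w)$, and put $\omega=\delta w/w$. The leading coefficient of $L\circ w$ in $K[\delta_1]$ is $w\phi^{-r}$, so
\begin{equation}\label{wsmall}
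w\ple\phi^rg.
\end{equation}

Suppose first that $\omega\ple M$. As $\ord M$ is finite, Lemma \ref{scale} shows that the set of elements $\ple M^i$ is closed under $\delta$. By induction, $\delta^iw\ple M^iw$.

Suppose instead that $\omega\succ M$. Then $\delta(1/\omega)\prec1$, so $\delta\omega\prec\omega^2$, and by induction $\delta^iw\sim\omega^iw$. Hence $L(w)\sim\omega^rw$. All coefficients of $L\circ w$ are $\ple\omega^rw$, whether it is written in $\delta$ or in $\delta_1$. So $w$ is not exceptional, and $\delta^iw\prec g$ for $i<r$.

We draw two conclusions. In both cases $|Jw|\ple(\phi M)^rg$, and since $\nu>r\kappa$,
\begin{equation}\label{errorsmall}
\eta\,|Jw|\prec g.
\end{equation}
Also, if $w$ is exceptional, then $\delta_1w/w\ple\phi M$. So $v(w)\in vH$, and therefore $\lambda(w)\in vH$.

Let $D$ be the nonempty set of pseudolimits in $K$, and let $\Phi=P-h$ with $h\in H$ negligible. The values of $\Phi$ on $D$ are negligible. So if $y\in D$ and $\lambda(w)\ge v(\Phi(y))$, then $w$ is negligible by \eqref{wsmall}, and $y+w\in D$. The other hypothesis of Lemma \ref{newton} follows from \eqref{remainder} and \eqref{errorsmall}.

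Apply that lemma, starting with $h=0$. If it yields $y$ with $P(y)\ne h$, then $v(P(y)-h)=\lambda(w)$ for an exceptional $w$. So there is $h'\in H$ with $h'\sim P(y)-h$, and $h'$ is negligible. Replace $h$ by $h+h'$ and apply the lemma again, starting from $y$. Each round strictly increases $v(P(y)-h)$, so the process stops by Lemma \ref{exceptional}.
\end{proof}

\subsection*{Solutions in real functions}
Now suppose that $H$ is realized. After a change of time, $z$ is the germ $e^t$ and $\delta=d/dt$. We identify the elements of $H$ with their germs. Thus $\ord a>q$ implies $a=o(e^{-qt})$, and bounded elements of $H$ have derivatives tending to $0$. For $\tau\ge0$, let $C_\sigma(\tau)$ be the Banach space of continuous $w:[\tau,\infty)\to\RR^r$ with $\|w\|_\sigma=\sup e^{\sigma t}|w(t)|<\infty$.

Lyapunov quadratic forms, and the passage from an estimate for the adjoint to an existence theorem, are classical tools. The point of the next proof is that over a Hardy field a suitable form can simply be written down.

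\begin{lemma}\label{linear}
Let $A$ be an $r\times r$ matrix over $H$ whose entries have $\ord\ge-\kappa$, where $0\le\kappa<\infty$, and let $d=r(r+1)/2$. There is a finite set $E\subseteq\RR$ such that the following hold for every $\mu>(d+1)\kappa$.
\begin{enumerate}
\item For each $\sigma\in\RR$ and all large $\tau$, there is a linear map $S:C_\sigma(\tau)\to C_{\sigma-\mu}(\tau)$ such that $w=Sg$ solves $w'=Aw+g$. Its norm is bounded independently of $\tau$.
\item Suppose that $\sigma_0\le\sigma_1$, that $[\sigma_0,\sigma_1]\cap E=\emptyset$, and that $w$ is a $C^1$ germ with
\[
w=O(e^{-(\sigma_0+\mu)t}),\qquad|w'-Aw|\le e^{-\mu t}|w|+O(e^{-(\sigma_1+\mu)t}).
\]
Then $w=O(e^{-(\sigma_1-\mu)t})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a symmetric matrix $Q$, put $\mathcal DQ=Q'+A^{\mathsf T}Q+QA$. Let $Q_j=\mathcal D^jI$. The entries of $Q_j$ have $\ord\ge-j\kappa$. Symmetric matrices form a space of dimension $d$ over $H$, so there is a relation
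\[
\sum_{j=0}^db_jQ_j=0,\qquad b_j\in H,\quad\max|b_j|=1.
\]
Let $\chi(X)=\sum\st(b_j)X^j$ and $E=\{\sigma\in\RR:\chi(-2\sigma)=0\}$.

Fix $\alpha$ with $\kappa<\alpha<\mu/(d+1)$. For a smooth positive function $W$, put
\[
\Pi=\sum_{j=1}^d\sum_{i=0}^{j-1}(-1)^i(Wb_j)^{(i)}Q_{j-1-i},\qquad\Theta=\sum_{j=0}^d(-1)^j(Wb_j)^{(j)}.
\]
The inner sums telescope under $\mathcal D$, and the relation gives $\mathcal D\Pi=-\Theta I$. Hence
\[
(w^{\mathsf T}\Pi w)'=-\Theta|w|^2+2w^{\mathsf T}\Pi\,(w'-Aw).
\]
Take $W=\exp(2\int_0^t\sigma)$, where $\sigma(t)$ has values in a fixed compact interval disjoint from $E$, and the first $d$ derivatives of $\sigma(t)$ are sufficiently small. For large $t$, the quotient $\Theta/W$ is uniformly close to $\chi(-2\sigma(t))$, so it has constant sign and is bounded away from $0$. Also $|\Pi|\le CWe^{d\alpha t}$. Integrating, we get for all large $\tau<\tau'$
\begin{equation}\label{energy}
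\int_\tau^{\tau'}W|w|^2\le C\int_\tau^{\tau'}We^{d\alpha t}|w|\,|w'-Aw|+C\sum_{t\in\{\tau,\tau'\}}W(t)e^{d\alpha t}|w(t)|^2 .
\end{equation}
The constant and the threshold for $\tau$ depend only on $A$, $\alpha$ and the interval. To pass from integral bounds to pointwise bounds, we will use
\begin{equation}\label{sobolev}
|w(t)|\le\int_t^{t+1}(|w|+|w'|).
\end{equation}

(1) Choose $\beta$ with $\sigma-\mu+(d+1)\alpha<\beta<\sigma$, such that $-\beta$ is not in the finite set belonging to the matrix $-A^{\mathsf T}$. Apply \eqref{energy} to this matrix with $W=e^{-2\beta t}$. For smooth $\zeta$ with compact support in $(\tau,\infty)$, the Cauchy--Schwarz inequality gives
\[
\|e^{-\beta t}\zeta\|_{L^2}\le C\,\|e^{(d\alpha-\beta)t}(\zeta'+A^{\mathsf T}\zeta)\|_{L^2}.
\]
So, for $g\in C_\sigma(\tau)$, the functional $\zeta'+A^{\mathsf T}\zeta\mapsto-\int g\cdot\zeta$ is well defined, and has norm at most $C\|g\|_\sigma$ for the weighted norm on the right. The Riesz representation theorem, applied in the closure of its domain, gives $w$ depending linearly on $g$ with
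\[
\int w\cdot(\zeta'+A^{\mathsf T}\zeta)=-\int g\cdot\zeta\quad\text{for all }\zeta,\qquad\|e^{(\beta-d\alpha)t}w\|_{L^2}\le C\|g\|_\sigma .
\]
Thus $w'=Aw+g$ holds weakly, hence classically. Since $A=O(e^{\alpha t})$, \eqref{sobolev} gives $\|w\|_{\beta-(d+1)\alpha}\le C\|g\|_\sigma$, which suffices.

(2) For large $R$, let $\sigma(t)$ equal $\sigma_1$ for $t\le R$ and $\sigma_0$ for $t\ge2R$, and let it decrease in between with derivatives $O(1/R)$. The resulting weight $W_R$ is at most $e^{2\sigma_1t}$, equals $e^{2\sigma_1t}$ for $t\le R$, and is $O(e^{2\sigma_0t})$ for fixed $R$. So $X_R=\int_\tau^\infty W_R|w|^2$ is finite, and the boundary term at $\tau'$ in \eqref{energy} tends to $0$. Fix $\tau$ so large that $Ce^{(d\alpha-\mu)\tau}\le1/2$. For large $R>\tau$, \eqref{energy} and the Cauchy--Schwarz inequality give
\[
X_R\le\tfrac12X_R+C'\sqrt{X_R}+C',
\]
with $C'$ independent of $R$. Letting $R\to\infty$, we find that $e^{\sigma_1t}w\in L^2$. Now \eqref{sobolev} gives $w=O(e^{-(\sigma_1-\alpha)t})$.
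\end{proof}

\begin{proposition}\label{real}
Suppose that Condition \ref{cond} holds and $H$ is realized as above. There is a germ $Y$ such that, for each $i<r$ and each $n$, eventually $Y^{(i)}\in I_{i,n}$, and such that $P(Y)=0$ if $r<\infty$.
\end{proposition}
\begin{proof}
\emph{Case 1: $r=\infty$.} We use Borel's construction. Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose $\tau_n\to\infty$ so fast that $g_n=\theta(t-\tau_n)(f_{n+1}-f_n)$ is $C^n$, with $|g_n^{(i)}|\le2^{-n}e^{-q_nt}$ for $i\le n$. Let $Y=f_0+\sum g_n$. For $n\ge i$, we have $(Y-f_n)^{(i)}=O(e^{-q_nt})$, which gives the conclusion.

\emph{Case 2: $r<\infty$.} Let $A$ be the companion matrix of $L$, and let $\mathbf e$ be the last standard basis vector of $\RR^r$, so that $(Jy)'-AJy=L(y)\mathbf e$. Take $E$ from Lemma \ref{linear}. Using Lemma \ref{slope}, choose in turn $\sigma_0$, $\mu$ and an index $m>N$ with
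\[
q_N<\sigma_0<s,\qquad[\sigma_0,s)\cap E=\emptyset,\qquad(d+1)\kappa<\mu<\nu,\qquad q_m>\sigma_0+2\mu+\kappa .
\]
Take $\tau$ large. For $w$ in the closed unit ball of $C_{\sigma_0+\mu}(\tau)$, the point $Jf_m+w$ stays in $B_N$. Put
\[
G(w)=\bigl(F(Jf_m+w)-F(Jf_m)-\nabla F(Jf_N)\cdot w-P(f_m)\bigr)\mathbf e .
\]
Inequality \eqref{remainder} is a first-order statement about elements of $H$, so it holds for all large real $t$. By \eqref{remainder} and \eqref{residual}, $G$ maps the unit ball into $C_{\sigma_0+2\mu}(\tau)$, and both its Lipschitz constant and the norm of $G(0)$ tend to $0$ as $\tau\to\infty$. With $S$ from Lemma \ref{linear}(1), the map $S\circ G$ is therefore a contraction of the unit ball for large $\tau$. Let $w$ be its fixed point, and let $Y$ be the sum of $f_m$ and the first component of $w$. Then $JY=Jf_m+w$ and $P(Y)=0$.

It remains to show that this one solution lies in every box. For $n\ge m$, put $w_n=JY-Jf_n$. Then $w_n=O(e^{-(\sigma_0+\mu)t})$, and \eqref{remainder} and \eqref{residual} give
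\[
|w_n'-Aw_n|\le\eta|w_n|+O(e^{-(q_n-\kappa)t}).
\]
For any $\mu'$ with $(d+1)\kappa<\mu'\le\mu$, apply Lemma \ref{linear}(2) with $\mu'$ in place of $\mu$ and with $\sigma_1=q_n-\kappa-\mu'$. We get
\[
w_n=O(e^{-(q_n-\kappa-2\mu')t}).
\]
The exponents $q_n-\kappa-2\mu'$ have supremum $s$. This is clear if $s=\infty$. If $s<\infty$, it holds because $\kappa=0$, so that $\mu'$ can be arbitrarily small. Hence $JY$ eventually lies in each box.
\end{proof}

\section{Main result}\label{s-main}

We first prove Theorem \ref{thmB}. By Fact \ref{completion} and a change of time, it is enough to prove the following.

\begin{theorem}\label{embedding}
Let $\cR$ be polynomially bounded, and let $K\ne\RR$ be a spherically complete $H$-model of finite rank. Then $(K,\delta_1)$ has a realization sending $x_1$ to $e^t$.
\end{theorem}
\begin{proof}
The submodel $\RR\gen{x_1}$ is closed under $\delta_1$, and is realized by $x_1\mapsto e^t$. By Zorn's lemma, extend this to a maximal realization of an $H$-submodel $H$ of $(K,\delta_1)$. We show that $H=K$. For $b\in K$ with $b\pge1$, consider two statements:
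\begin{enumerate}
\item[$A(b)$:] for every $y\in K$ with $y\ple b$, there is $h\in H$ with $y-h\prec1$;
\item[$V(b)$:] for every $m\in K^\times$ with $\delta_1m/m\ple b$, we have $v(m)\in vH$.
\end{enumerate}

\begin{claim}\label{claimvalue}
$A(b)$ implies $V(b)$.
\end{claim}
\begin{proof}
Suppose that $m>0$, $\delta_1m/m\ple b$ and $v(m)\notin vH$. Take $h\in H$ such that $\varepsilon=\delta_1m/m-h\prec1$. We apply Lemma \ref{newton} with
\[
L=\delta_1,\qquad D=\{y:y\prec1\},\qquad\Phi(y)=\delta_1y-\varepsilon(1+y).
\]
Here $\lambda(w)=\min(v(w),v(\delta_1w))$. The exceptional elements are the $w\asymp1$, and for them $\lambda(w)=0$. The values of $\Phi$ are $\prec1$, so $\lambda(w)\ge v(\Phi(y))$ forces $w\prec1$. Also $\Phi(y+w)-\Phi(y)-L(w)=-\varepsilon w\prec w$. So the lemma applies and gives a zero $y$ of $\Phi$. Replacing $m$ by $m/(1+y)$, we get $\delta_1m/m=h$.

Let $\tilde m=\exp\int\tilde h$, for any choice of antiderivative. For positive $a\in H$ we have $m/a\not\asymp1$. So $h-\delta_1a/a\pge1$, and this element is positive exactly when $m>a$. Hence $\tilde m/\tilde a$ tends to $\infty$ if $m>a$, and to $0$ if $m<a$. Thus $\tilde m$ realizes the cut of $m$ over $H$. Lemma \ref{extend} now contradicts maximality.
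\end{proof}

\begin{claim}\label{claimlimit}
A sequence in $H$ satisfying Condition \ref{cond} has finite order, and $V(\phi M)$ fails for it.
\end{claim}
\begin{proof}
If $r=\infty$, let $y\in K$ be any pseudolimit. If $r<\infty$ and $V(\phi M)$ holds, take $y$ and $h$ from Proposition \ref{formal} and replace $F$ by $F+h$, so that $P(y)=0$. In either case, take $Y$ from Proposition \ref{real}. By Lemma \ref{boxes}, $Jy$ is independent over $H$, and $JY$ eventually satisfies each formula of $\tp(Jy/H)$. By Lemma \ref{extend}, the realization extends to $H\gen{Jy}$, contradicting maximality.
\end{proof}

\begin{claim}\label{claimapprox}
Suppose that $\Delta_j\subseteq vH$. Suppose also that no sequence in $H$ satisfying Condition \ref{cond} has scale less than $j$, or is bounded of scale $j$. Then $A(b)$ holds whenever $v(b)\in\Delta_j$.
\end{claim}
\begin{proof}
Let $y\ple b$ be a counterexample. The values $v(y-h)$ that are at least $v(y)$, for $h\in H$, lie in the interval $[v(b),0]\subseteq\Delta_j\subseteq vH$. So there is no largest one, and a cofinal sequence of them gives a divergent pc-sequence. The values of its differences lie in $[v(b),0]$. After normalization, it therefore has scale less than $j$, or is bounded of scale $j$.
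\end{proof}

We now show, by induction on $j$, that $\Delta_j\subseteq vH$ and that no sequence in $H$ satisfying Condition \ref{cond} has scale at most $j$. This is trivial for $j=0$. Assume it for $j-1$. By Claims \ref{claimapprox} and \ref{claimvalue}, $V(b)$ holds whenever $v(b)\in\Delta_{j-1}$. We go on in three steps.

First, if $v(m)\in\Delta_j$, then $\delta_1m/m\ple\delta_1x_j/x_j$, and the latter element has value in $\Delta_{j-1}$, by Lemma \ref{scale}. So $\Delta_j\subseteq vH$.

Second, for a bounded sequence of scale $j$ and finite order, Lemmas \ref{scale}(3) and \ref{slope} give $v(\phi M)\in\Delta_{j-1}$. By Claim \ref{claimlimit}, there is no bounded sequence of scale $j$.

Third, Claims \ref{claimapprox} and \ref{claimvalue} now give $V(b)$ whenever $v(b)\in\Delta_j$. For any sequence of scale $j$ and finite order, Lemma \ref{slope} gives $v(\phi M)\in\Delta_j$. By Claim \ref{claimlimit}, there is no sequence of scale $j$.

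For $j=k$, we conclude that $vH=vK$ and that $H$ has no divergent pc-sequence. So $H=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{necessary} shows that (1) implies (2). Assume (2), and let $\partial$ be the derivation of Lemma \ref{typetofield}. If $\bar c$ is real, then $\xi(\bar c)=0$ and the constant trajectory will do. So suppose that it is not.

\subsubsection*{Case (a)}
The model $\RR\gen{\bar c}$ has finite rank. Choose $x>\RR$ in it, divide $\partial$ by $\partial x$, and apply Theorem \ref{thmB}. The germs of $\bar c$ form a curve of type $p$, and a reparametrization of this curve is a trajectory of $\xi$.

\subsubsection*{Case (b)}
Let $K_e$ be the definable closure of $\bar c$ in the sense of $(\cR_0,\exp)$. For the rest of this case, models and definable closures refer to $\cR_0$. By Fact \ref{qe}, $\xi(\bar c)$ is obtained from $\bar c$ by finitely many applications of $\exp$, $\log$ and $\cR_0$-definable functions. Let $K_0$ be generated by $\bar c$, $\xi(\bar c)$ and all the intermediate values. By the chain rule, $K_0$ is closed under $\partial$, and it has finite rank. Choose $x_1\in K_0$ of scale $1$, and replace $\partial$ by $\delta_1$. Put $\ell=\log x_1$, so that $\partial\ell=1$.

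Let $K_1$ be maximal among the $H$-submodels of $K_e$ that contain $K_0$ and have value group $vK_0$. No $a\in K_1$ has $\partial a\asymp1$, since $\partial a\prec1$ if $a\ple1$, and $\partial a\pge a$ otherwise. In particular $\ell\notin K_1$. On the other hand, each nonzero $g\in K_1$ with $g\not\asymp1$ satisfies $g\asymp\partial a$ for some $a\in K_1$ with $a\not\asymp1$. This is the surjectivity of $\lambda$ for $L=\partial$.

We claim that every $y\in K_e$ with $\partial y\in K_1$ lies in $K_1+\RR\ell$. Suppose that $y\notin K_1$. Since $K_1\gen y$ is closed under $\partial$, maximality and Fact \ref{valuation} give $a\in K_1$ with $v(y-a)\notin vK_1$. By \eqref{hopital} and the previous paragraph, $\partial(y-a)\sim\rho$ for a nonzero real $\rho$. If $y-\rho\ell\notin K_1$, the same argument gives $a'\in K_1$ with $\partial(y-\rho\ell-a')\asymp1$. Then $\partial(a-a')\asymp1$, which is impossible. This proves the claim.

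So for positive $m\in K_1$ we can write, uniquely,
\[
\log m=l(m)+\rho(m)\ell,\qquad l(m)\in K_1,\quad\rho(m)\in\RR .
\]
Let $K$ be a spherically complete extension of $K_1$ as in Fact \ref{completion}. For positive $m\in K\setminus K_1$, choose $m_1\in K_1$ with $m_1\sim m$, and put $l(m)=l(m_1)$ and $\rho(m)=\rho(m_1)$. Another choice changes $l(m)$ only by an infinitesimal. Repeat the proof of Theorem \ref{embedding}, applying Zorn's lemma only to realizations of submodels $H$ with this additional property:
\begin{enumerate}
\item[$(*)$] for each positive $m\in H$ there is $h_1\in H$ with $l(m)-h_1\prec1$ and $\log\tilde m=\tilde h_1+\rho(m)t+o(1)$.
\end{enumerate}
The elements $m$ for which this holds form a group, which is closed under powers from $\Lambda$ and contains all positive $m\asymp1$. So $(*)$ holds for $\RR\gen{x_1}$. It is preserved by unions of chains. It is also preserved by the extension in Claim \ref{claimlimit}, which does not change the value group.

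For the extension in Claim \ref{claimvalue}, it is enough by Fact \ref{valuation} to secure $(*)$ for the new generator $m$. Recall that $\partial m/m=h\ple b$. We have $\partial l(m)-h+\rho(m)\prec1$, so $l(m)\ple b$. Thus $A(b)$ provides $h_1\in H$ with $l(m)-h_1\prec1$. Then $g=h-\partial h_1-\rho(m)\in H$ satisfies $g\prec1$. Since $x_1$ has scale $1$, the germ $\tilde g$ decays exponentially. So we can choose the antiderivative of $\tilde h$ such that
\[
\log\tilde m=\tilde h_1+\rho(m)t-\int_t^\infty\tilde g .
\]
The rest of the proof is unchanged, and we get a realization of $K$ satisfying $(*)$. For positive $m\in K_1$, we then have
\begin{equation}\label{logs}
\log\tilde m=\widetilde{l(m)}+\rho(m)t,
\end{equation}
because the difference of the two sides has derivative $0$ and limit $0$.

It remains to see that the germs of $\bar c$ have type $p$ in $(\cR_0,\exp)$. Here we follow the method of \cite{DMM}. Let $\mathcal U$ be an ultrafilter on $\RR$ containing all rays $(a,\infty)$. The realization gives an $\cR_0$-elementary map $\iota$ from $K_1$ to the ultrapower of $(\cR_0,\exp)$ by $\mathcal U$. Put $\ell_1=\ell$, $\ell_{i+1}=\log\ell_i$ and $K_{i+1}=K_i\gen{\ell_i}$. By induction and Fact \ref{valuation}, $\ell_i$ lies between $\RR$ and the positive infinite elements of $K_i$. The same is true of the iterated logarithms of $\iota(x_1)$ over the corresponding images. So $\iota$ extends to $K'=\bigcup K_i$. Every positive element of $K'$ is a product of an element of $K_1$, powers of the $\ell_i$, and an element $\asymp1$. Hence $K'$ is closed under $\log$, and $\iota$ commutes with $\log$ by \eqref{logs}.

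Enlarge $(K',\iota)$ inside $K_e$ until it is maximal with these properties. Suppose that $a\in K'$ and $e^a\notin K'$. Then $v(e^a)\notin vK'$, since $\cR_0$ defines $\exp$ on bounded intervals. The cut of $e^a$ is determined by comparing $a$ with the elements of $\log K'_{>0}$, so we can send $e^a$ to $e^{\iota(a)}$. By Fact \ref{valuation}, $K'\gen{e^a}$ is again closed under $\log$, and the extended map commutes with $\log$. This contradicts maximality. So $K'=K_e$, and $\iota$ is elementary for $(\cR_0,\exp)$, by Fact \ref{qe}. Since $\mathcal U$ was arbitrary, the germs of $\bar c$ eventually lie in each set of $p$. A reparametrization gives the trajectory.

\subsubsection*{Case (c)}
By case (a) and Miller's dichotomy \cite{Mil}, we may suppose that $\cR$ defines $\exp$. We may also suppose that $x>\RR$ and $\partial x=1$. Realize $H=\RR\gen x$ by $x\mapsto t$. Let $\bar u$ be a basis of $\RR\gen{\bar c}$ over $H$, and write $\partial\bar u=F(\bar u)$ with $F$ an $H$-definable map. By density, each $H$-definable set containing $\bar u$ contains a box with corners in $H$ that has $\bar u$ in its interior. Choose such a box $B$ on which $F$ is $C^1$, jointly with $x$, and has a Lipschitz constant $M\in H$, where $M>\RR$. Choose a positive $\varepsilon_0\in H$ with $\varepsilon_0\prec\exp(-3xM)$, and with $\varepsilon_0$ infinitely smaller than the distance from $\bar u$ to the boundary of $B$.

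Let $\varepsilon\in H$ with $0<\varepsilon\le\varepsilon_0$. Then $\varepsilon'/\varepsilon\le-3M$, so $\int_t^\infty M\varepsilon\le\varepsilon/3$. Choose $\bar f$ from $H$ with $|\bar u-\bar f|\prec\varepsilon^2$. By \eqref{hopital}, $|\partial\bar u-\partial\bar f|\prec\varepsilon$, so $|\bar f'-F(\bar f)|\prec M\varepsilon$. Therefore
\[
w\longmapsto-\int_t^\infty\bigl(F(\bar f+w)-\bar f'\bigr)
\]
is a contraction, for the norm $\sup|w|/\varepsilon$, of the set of continuous $w$ with $|w|\le\varepsilon$ on a suitable ray. We get a solution $\bar U_\varepsilon$ of $\bar U'=F(\bar U)$ with $|\bar U_\varepsilon-\bar f|\le\varepsilon$. The difference $w=\bar U_\varepsilon-\bar U_{\varepsilon_0}$ is $O(\varepsilon_0)$ and satisfies $|w|\le\int_t^\infty M|w|$, so it is eventually $0$. Thus a single germ $\bar U$ works for all $\varepsilon$, and it eventually satisfies each formula of $\tp(\bar u/H)$. By Lemma \ref{extend}, $\RR\gen{\bar c}$ is realized, and we finish as in case (a).
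\end{proof}

Theorem \ref{thmB} also reverses the passage from curves to types in \cite{Ram}, in a strong form: one Hardy field contains curves of all types in a given dimension.

\begin{corollary}
Let $\cR$ be polynomially bounded and $n\ge1$. There is a spherically complete $\cR$-Hardy field $\mathcal H$ whose value group is $\RR^n$, ordered lexicographically. Every $n$-type over $\RR$ is the type of a curve with coordinates in $\mathcal H$.
\end{corollary}
\begin{proof}
Let $E_1=t$ and $E_{j+1}=\exp E_j$. Start from the field of definable germs. For $j=1,\dots,n$ in turn, adjoin one at a time those germs $E_j^\rho$, with $\rho\in\RR$, that are not yet present. By Fact \ref{valuation}, at each stage every nonzero element is asymptotic to a real multiple of a product of such powers. So each new germ determines a cut, and its logarithmic derivative is already in the field. We get an $H$-model with value group $\RR^n$. Fact \ref{completion} and Theorem \ref{thmB} then give $\mathcal H$.

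Let $K=\RR\gen{\bar c}$ with $\bar c$ an $n$-tuple. The ordered $\Lambda$-vector space $vK$ has dimension at most $n$, so it embeds in $\RR^n$. Choose positive elements of $K$ whose values form a basis of $vK$, and send them to positive elements of $\mathcal H$ with the corresponding values. By Fact \ref{valuation}, this defines an elementary embedding of a submodel with value group $vK$. Over any such submodel, a further element of $K$ is a pseudolimit of a divergent pc-sequence. The sequence determines the cut of this element, and the image of the sequence has a pseudolimit in $\mathcal H$. So the embedding extends to all of $K$.
\end{proof}

\end{document}
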